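\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\E{{\mathcal{E}}}
\def\prim{{\mathrm{prim}}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Slope gaps of doubled slit tori by counting consecutive pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the slopes of saddle connections on almost every doubled slit torus have a limiting gap distribution with a continuous, piecewise elementary density, a theorem stated by A.~Sanchez. We use no Poincar\'e section. Two consecutive saddle connections always determine a primitive lattice vector, and Siegel's formula then gives the density as an explicit double integral. This formula corrects the earlier one. In particular the density is continuously differentiable, so the three points of non-differentiability in the original statement do not occur.
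\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the spacing of saddle connection slopes on a family of translation surfaces of genus two. Take two copies of a flat torus of area one, cut the same segment in each, and glue the copies crosswise along the cut. The result is a \emph{doubled slit torus}, and $\E$ denotes the space of these surfaces. The ends of the slit become two cone points. A \emph{saddle connection} is a straight segment between cone points that meets none on the way, and its \emph{holonomy} is its displacement vector in $\R^2=\C$. Let $\Lambda_\omega$ be the set of holonomies of oriented saddle connections on $\omega\in\E$.

For $R>0$, list the slopes
\[
\mathcal S^R(\Lambda_\omega)=\{w_2/w_1:\ w\in\Lambda_\omega,\ 0<w_1\le R,\ 0\le w_2\le w_1\}
\]
in increasing order as $s_1<\dots<s_{N(\omega,R)}$. The \emph{normalized gaps} are the numbers $R^2(s_{i+1}-s_i)$. Counted with multiplicity, they form the collection $\mathcal G^R(\Lambda_\omega)$.

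\subsection{Motivations for gap distributions}
Independent uniform points have exponentially distributed gaps, so the limit law of $\mathcal G^R$ measures how far the slopes are from being independent. The space $\E$ is a natural place to compute this law. It is an $SL_2(\R)$-orbit closure that is neither a single orbit nor a stratum \cite{McM}, and its saddle connections can be listed explicitly.

\subsection{Main results}
Write $\langle A,B\rangle=\max(0,\min(A,B))$, and consider the triangles
\[
\Delta=\{(x,y)\in(0,1]^2:x+y>1\},\qquad \Delta'=\{(x,y):0<y<x\le1\}.
\]
For $t>0$, abbreviate $\kappa=1/(tx)$ and define $f(t)$ by
\begin{equation}\label{eq:f}
\begin{split}
\frac{\pi^2+3}{24}f(t)={}&\iint_\Delta xy\left(\frac{\langle\kappa+x-y-1,\,x\rangle}{x}+\frac{\langle\kappa-y,\,x+y-1\rangle+\langle\kappa-2y,\,1-y\rangle}{x+y}\right)dx\,dy\\
&+\iint_{\Delta'}xy\left(\frac{\langle\kappa+x-2y-1,\,x-y\rangle}{x-y}+\Big\langle\frac{\kappa+x-y-1}{x-y},\,2-\frac{\kappa}{y}\Big\rangle\right)dx\,dy .
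\end{split}
\end{equation}
Throughout, ``almost every'' refers to the $SL_2(\R)$-invariant probability measure on $\E$ in the Lebesgue class.

\begin{thm}\label{thm:main}
The function $f$ is a probability density. For almost every $\omega\in\E$ and every interval $I$,
\[
\lim_{R\to\infty}\frac{|\mathcal G^R(\Lambda_\omega)\cap I|}{N(\omega,R)}=\int_I f(t)\,dt .
\]
The density is continuously differentiable on $[0,\infty)$. It equals $\frac{21}{2(\pi^2+3)}$ on $[0,\frac12]$, and it is a real-analytic elementary function on each of $(\frac12,1)$, $(1,2)$, $(2,4)$ and $(4,\infty)$. As $t\to\infty$,
\[
f(t)=\frac{1}{(\pi^2+3)\,t^3}+O(t^{-4}).
\]
\end{thm}

In particular the gap law has support at zero and a quadratic tail. We also treat two other ways of selecting the slopes.

\begin{thm}\label{thm:variants}
The following hold for almost every $\omega\in\E$.
\begin{enumerate}
\item The unnormalized gaps between the first $N$ positive slopes of holonomies with $0<w_1\le1$ have limiting density $f$ as $N\to\infty$.
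\item If $\mathcal S^R$ is formed from all holonomies in the square $(0,R]\times[0,R]$, the normalized gaps have the continuously differentiable limiting density
\[
f_\square(t)=\tfrac12 f(t)+\tfrac12\int_0^1 s^2f(s^2t)\,ds .
\]
\end{enumerate}
\end{thm}

\subsection{Comparison with the original statement}
Theorem \ref{thm:main} is Theorem 1.1 of Sanchez \cite{San}, with two corrections. Our comments refer to the arXiv text of April 2020; we have not consulted the journal version.

First, that theorem describes the density as continuous and piecewise elementary, with three points of non-differentiability. Read as an upper bound, this follows from Theorem \ref{thm:main}. Read as an exact count it is false, since there are no such points. The formulas differ too: near zero, the density obtained from \cite[A.1.3]{San} is half of ours. In the notation of Section 2, the holonomies are $L_\prim\cup(L+v)\cup(L-v)$, but the transversal of \cite[\S3.2]{San} records only the first two sets. It therefore allows gaps between two vectors of $L$, which Lemma \ref{lem:types} rules out. Also, the invariant measure on that transversal should involve $\alpha\,d\alpha$ in place of $d\alpha$, where $\alpha$ is the length of the horizontal affine vector.

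Second, the definition of $\mathcal S^R$ displayed in \cite{San} uses the whole square. However, \cite[Theorem 2.1]{San} identifies the limit with the one in Theorem \ref{thm:variants}(1). This is correct for slopes in $[0,1]$, but not for the square, because $f_\square(0)=\frac23f(0)$. We have therefore taken slopes in $[0,1]$ as the intended setting. We do not claim that $f_\square$ is elementary.

\subsection{Some history of gap distributions}
Athreya--Chaika \cite{AC} proved that generic translation surfaces have a gap distribution. Explicit laws were computed from return times to a horocycle transversal by Athreya--Cheung \cite{ACh}, Athreya--Chaika--Leli\`evre \cite{ACL} and Uyanik--Work \cite{UW}. Sanchez \cite{San} applied this method to $\E$, and we follow him in passing to affine lattices. Recently Fu--Sanchez \cite{FS} used Palm distributions to obtain existence and regularity of gap laws for a wide class of invariant measures.

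Our method is closer to earlier work on lattices. Elkies--McMullen \cite{EM} expressed the gap law of $\sqrt n \bmod 1$ through triangles that miss an affine lattice and have a point on each of two sides. Marklof--Str\"ombergsson \cite{MS08} computed the transition kernel of the planar Lorentz gas by fixing a primitive vector and measuring the admissible shears of the lattice along it. The passage from empty intervals to gaps is standard \cite{Mar}, and Fourier expansion along the torus fiber appears in Str\"ombergsson \cite{Str}. What we add is that a single row-by-row estimate handles every kind of consecutive pair on $\E$. This replaces the transversal and its return times. Green's theorem then replaces the case-by-case evaluation of fourfold integrals. Ratner's theorems are not needed.

\subsection{Organization of the paper}
Section 2 fixes notation and states two classical facts. Section 3 describes consecutive pairs. Section 4 derives \eqref{eq:f} and proves convergence. The appendix reads off the properties of $f$ from \eqref{eq:f}.

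\section{Setting the stage}

\subsection{Moduli space}
Let $X_2$ be the space of lattices $L\subset\R^2$ of covolume one, with its invariant probability measure $dL$. Let $AX_2$ be the space of pairs $(L,v)$ with $v\in\R^2/L$, and give it the $SL_2(\R)$-invariant probability measure $d\mu=dv\,dL$. A doubled slit torus is a double cover of some $\R^2/L$, branched over $0$ and $v$. Off a null set this makes $\E$ a finite cover of $AX_2$, so it suffices to prove our statements for $\mu$-almost every $(L,v)$.

Call $(L,v)$ \emph{generic} if no nonzero vector of $L$ is vertical or is collinear with a vector of $L+v$. Almost every pair is generic. Saddle connections are the lifts of segments that join branch points and have none in their interior. So, for generic $(L,v)$,
\[
\Lambda_\omega=L_\prim\sqcup(L+v)\sqcup(L-v),
\]
where $L_\prim$ is the set of primitive vectors of $L$. No ray from the origin meets this set twice, since the sum or the difference of two vectors of $L\pm v$ lies in $L$. Put
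\[
K=L+\{0,v,-v\}.
\]
Every nonzero point of $K$ is a positive integer multiple of a point of $\Lambda_\omega$.

\subsection{Slopes in a vertical strip}
Let $V=\{z:0<\re z\le1\}$. For generic $(L,v)$, the slopes of $\Lambda_\omega\cap V$ form a discrete set $\dots<\theta_i<\theta_{i+1}<\cdots$. It is unbounded in both directions because the vertical flow on $\R^2/L$ is minimal. For independent $u,w\in V$, let
\[
C=\{\alpha u+\beta w:\alpha,\beta>0\},\qquad T=C\cap V .
\]
Two vectors $u,w\in\Lambda_\omega\cap V$ have consecutive slopes exactly when the triangle $T$ misses $K$. We then call them a \emph{consecutive pair}. We will use the matrices
\[
g_R=\begin{pmatrix}R^{-1}&0\\0&R\end{pmatrix},\qquad h_s=\begin{pmatrix}1&0\\-s&1\end{pmatrix}.
\]

\subsection{Two classical facts}
The unimodular lattices containing a given $\ell\neq0$ as a primitive vector are $L_{\ell,\sigma}=\Z\ell+\Z(e_0+\sigma\ell)$, where $\sigma\in\R/\Z$ and $e_0$ is any fixed vector with $|\det(\ell,e_0)|=1$. The pairs $(L,\ell)$ with $\ell\in L_\prim$ form a homogeneous space of $SL_2(\R)$ with invariant measure $d\ell\,d\sigma$. By Siegel's mean value theorem \cite{Sie}, primitive vectors have mean density $1/\zeta(2)$, which fixes the normalization. Unfolding the integral over $v$ as well, we get, for measurable $\Psi\ge0$,
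\begin{equation}\label{eq:siegel}
\int\sum_{\ell\in L_\prim}\ \sum_{w\in L+v}\Psi(\ell,w,L)\,d\mu=\frac1{\zeta(2)}\int_{\R^2}\int_{\R^2}\int_0^1\Psi(\ell,w,L_{\ell,\sigma})\,d\sigma\,d\ell\,dw .
\end{equation}

The second fact is a consequence of mixing on $X_2$; see \cite[Proposition 2.2.1]{KM}. For every $L\in X_2$, every bounded interval $J$ and every $F\in C_c(X_2)$,
\begin{equation}\label{eq:mixing}
\lim_{R\to\infty}\int_JF(g_Rh_sL)\,ds=|J|\int_{X_2}F .
\end{equation}

\section{Parameterization of consecutive pairs}

Since $\re(u+w)\le2$ for $u,w\in V$, we have the following observation:
\begin{equation}\label{eq:half}
\text{if $z$ and $u+w-z$ both lie in $C$, then one of them lies in $T$.}
\end{equation}

\subsection{Three types of pairs}

\begin{lem}\label{lem:types}
Let $(L,v)$ be generic. Every consecutive pair can be labelled $u,w$ so that $w\in L\pm v$ and, for some $j\in\{0,1,-1\}$, the vector $\ell=u+jw$ lies in $L_\prim$ and has $\re\ell>0$. The pair determines $j$. It determines the labelling unless $j=1$, in which case both labellings qualify.
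\end{lem}

\begin{proof}
Suppose $u,w\in L$. The parallelogram they span contains a point $z\in L+v$, which is interior by genericity. Then $u+w-z\in L-v$, so $T$ meets $K$ by \eqref{eq:half}, a contradiction.

If exactly one vector of the pair is in $L$, call it $u$ and take $j=0$. If one vector is in $L+v$ and the other is in $L-v$, take $j=1$. If both are in the same coset, label them so that $\re u>\re w$ and take $j=-1$. In the last two cases suppose that $\ell/m\in L$ for some integer $m\ge2$. Then $T$ contains the point $\ell/m$ of $K$ when $j=1$, and the point $w+\ell/m$ of $K$ when $j=-1$. So $\ell$ is primitive.
\end{proof}

\subsection{The probability of an empty triangle}
Fix $j$ and two vectors $u,w\in V$ whose slopes differ by $t>0$. Put
\[
x=\re u,\qquad y=\re w,\qquad \ell=u+jw,\qquad d=x+jy,\qquad \rho=\frac1{txy},\qquad\kappa=\rho y=\frac1{tx},
\]
and assume $d>0$. Since $|\det(\ell,w)|=1/\rho$, the lattices that contain $\ell$ as a primitive vector are
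\[
L=\Z\ell+\Z e,\qquad e=\sigma\ell+\rho w,\qquad \sigma\in[0,1).
\]
Let $p_j$ be the measure of the set of $\sigma$ for which $K=L+\{0,w,-w\}$ misses $T$.

\begin{prop}\label{prop:p}
Suppose $\rho\ne1$. If $x+y\le1$, then $p_0=p_1=0$. If $x+y>1$, then
\[
p_0=\frac{\langle\kappa+x-y-1,\,x\rangle}{x},\qquad p_1=q(x,y)+q(y,x),
\]
where
\[
q(x,y)=\frac{\langle(\rho-1)y,\,x+y-1\rangle+\langle(\rho-2)y,\,1-y\rangle}{x+y}.
\]
For all $x>y$,
\[
p_{-1}=\frac{\langle\kappa+x-2y-1,\,x-y\rangle}{x-y}+\Big\langle\frac{\kappa+x-y-1}{x-y},\,2-\rho\Big\rangle .
\]
\end{prop}

\begin{proof}
We ignore finitely many values of $\sigma$. Note that $e=\sigma u+(\rho+j\sigma)w$.

First let $\rho<1$. All the formulas give $0$, so we must find a point of $K$ in $T$. For $j=0$, apply \eqref{eq:half} to $z=e$. For $j=1$, apply it to whichever of $e$ and $e-w$ has both coefficients in $(0,1)$. In both cases $z$ and $u+w-z$ lie in $K$. For $j=-1$, one of the points $e$ and $u-e$ of $K$ has positive coefficients. Their sum is $\rho$ or $1-\rho$, so that point lies in $T$.

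Now let $\rho>1$. The points of $K$ are
\[
z=ne+m\ell+kw=(n\sigma+m)\,\ell+(n\rho+k)\,w,\qquad n,m\in\Z,\quad k\in\{0,1,-1\}.
\]
Those with given $(n,k)$ form a \emph{row} parallel to $\ell$. If $j\le0$, the rows with $n<0$ miss $C$. The points of $C$ in rows with $n=0$ are positive integer combinations of $u$ and $w$. There are none if $j=-1$. If $j\ge0$ they include $u+w$, so they avoid $T$ exactly when $x+y>1$. We assume this from now on when $j\ge0$.

If $n\ge1$ and $z\in C$, then $n\sigma+m>0$. Hence $m\ge1-n$, and
\begin{equation}\label{eq:row}
\re z\ge n\re e-(n-1)d+ky,\qquad\text{where }\re e=\kappa+\sigma d .
\end{equation}
When $\re e>1+y$, the right side exceeds $n-(n-1)x\ge1$, because $d\le x+y$. Therefore
\begin{equation}\label{eq:key}
\text{if $\re(e-w)>1$, then all rows with $n\ge1$ miss $T$.}
\end{equation}
The converse is clear whenever $e-w\in C$.

\emph{Case $j=0$.} Here $e-w\in C$, so $T$ is empty exactly when $\kappa+\sigma x>1+y$. This gives $p_0$.

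\emph{Case $j=-1$.} If $\sigma<\rho-1$, then $e-w\in C$ and the condition is again $\re e>1+y$. If $\sigma>\rho-1$, that inequality is impossible, since $\re e=\sigma x+(\rho-\sigma)y$. But now the row $(1,-1)$ misses $C$, while $e\in C$. So $\re e>1$ is necessary. It is also sufficient by \eqref{eq:row}: this is immediate for $n=1$ and $k\ge0$, and for $n\ge2$ the right side exceeds $n-(n-1)(x-y)-y\ge1$. Thus the admissible $\sigma$ form the disjoint union
\[
\{\kappa+\sigma d>1+y\}\ \sqcup\ \{\sigma>\rho-1,\ \kappa+\sigma d>1\},
\]
whose two parts give the two terms of $p_{-1}$.

\emph{Case $j=1$.} Here $e-w\in C$, so by \eqref{eq:key} the rows with $n\ge1$ miss $T$ exactly when the row $e-w+\Z\ell$ does. Exchanging $u$ and $w$ leaves $K$ unchanged and reverses the sign of $n$. So the rows with $n\le-1$ miss $T$ exactly when the opposite row $w-e+\Z\ell$ does. A point of the first row lies in $C$ exactly when its real part exceeds $(\rho-1)y$. For the second row the threshold is $(\rho-1)x$.

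Let $b$ be the largest real part not exceeding $1$ in the first row. It is uniformly distributed in $(1-d,1]$. The corresponding number for the second row is $-b$ if $b<d-1$, and $d-b$ otherwise. Hence $T$ is empty exactly when
\[
b\in(1-d,\,d-1)\quad\text{and}\quad-(\rho-1)x\le b\le(\rho-1)y,
\]
or
\[
b-y\in[x-1,\,1-y]\quad\text{and}\quad-(\rho-2)x\le b-y\le(\rho-2)y .
\]
Split the first range at $b=0$ and the second at $b=y$. The four lengths, divided by $d$, add up to $q(x,y)+q(y,x)$.
\end{proof}

\section{The invariant measure and gap distributions}

\subsection{The mean number of gaps}
Put $c=1+3/\pi^2$.

\begin{prop}\label{prop:mean}
For every measurable $\psi\ge0$,
\[
\int\sum_i\psi(\theta_i,\theta_{i+1}-\theta_i)\,d\mu=c\int_\R\int_0^\infty\psi(s,t)f(t)\,dt\,ds .
\]
Moreover $\int_0^\infty f=1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:types}, the sum runs over $j$, over $\ell\in L_\prim$ with $\re\ell>0$, and over $w\in L\pm v$. The conditions are that $u=\ell-jw$ and $w$ lie in $V$ and that $T$ misses $K$. The terms with $j=1$ have weight $\frac12$. The two signs contribute equally, because $v\mapsto-v$ preserves $\mu$ and $K$.

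Apply \eqref{eq:siegel}. The integral over $\sigma$ gives $p_j$, and $d\ell\,dw=du\,dw$. Writing $u=x(1,s')$ and $w=y(1,s'')$, we have $du\,dw=xy\,dx\,dy\,ds'\,ds''$. The map $(s',s'')\mapsto(s,t)=(\min(s',s''),|s'-s''|)$ is two-to-one with Jacobian $1$. So the left side is the integral of $\psi(s,t)$ against the density
\[
\frac4{\zeta(2)}\int_0^1\!\!\int_0^1xy\left(p_0+\tfrac12p_1+\mathbf 1_{x>y}\,p_{-1}\right)dx\,dy .
\]
By symmetry we may replace $\frac12p_1$ by $q(x,y)$ on $\Delta$. Proposition \ref{prop:p} now shows that the double integral is the right side of \eqref{eq:f}. As $4/\zeta(2)=24c/(\pi^2+3)$, the density is $cf(t)$.

Finally take $\psi(s,t)=\mathbf 1_{[0,1]}(s)$. The left side is then the mean number of points of $\Lambda_\omega$ in a triangle of area $\frac12$, namely $\frac12(\zeta(2)^{-1}+2)=c$. Hence $\int f=1$.
\end{proof}

Let $B_t\subset AX_2$ be the set where $K$ has no point in $V$ with slope in $(0,t)$. Almost everywhere, this means that $\theta_i\le0$ and $\theta_{i+1}\ge t$ for some $i$, which is then unique. Writing $r_+=\max(r,0)$, we get from Proposition \ref{prop:mean} that
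\begin{equation}\label{eq:void}
\mu(B_t)=c\int_0^\infty(r-t)_+\,f(r)\,dr .
\end{equation}
The boundary of $B_t$ is $\mu$-null. Indeed, at a boundary point either $v\in L$, or a nonzero point of $K$ lies on the boundary of the triangle defining $B_t$.

\subsection{Equidistribution}

\begin{lem}\label{lem:equi}
For every $L$ and almost every $v$, the following holds. For all intervals $J\subset[0,1]$ with rational endpoints and all $F\in C_c(AX_2)$,
\[
\lim_{R\to\infty}\int_JF(g_Rh_s(L,v))\,ds=|J|\int F\,d\mu .
\]
\end{lem}

\begin{proof}
By separability it suffices to treat one $J$ and one smooth $F$. By \eqref{eq:mixing} we may subtract the fiber average and assume that $F$ has mean zero on each torus. Expand
\[
F(L',v')=\sum_{k\in L'\setminus\{0\}}\widehat F(L',k)\exp(2\pi i\det(k,v')).
\]
Parseval's identity for $F$ and its gradient in $v'$ gives $\sum_k(1+|k|^2)|\widehat F(L',k)|^2\le M$, with $M$ independent of $L'$. Let $A_R(v)$ denote the integral in the statement. Its Fourier coefficient at $k\in L\setminus\{0\}$ is $\int_J\widehat F(g_Rh_sL,g_Rh_sk)\,ds$. By Parseval and Cauchy--Schwarz,
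\[
\int|A_R|^2\,dv\le M\sup_{k\in L\setminus\{0\}}\int_0^1\frac{ds}{1+|g_Rh_sk|^2}\le M\sup_{k\in L\setminus\{0\}}\int_0^1\frac{ds}{1+R^2(k_2-sk_1)^2}.
\]
The last integral is at most $\pi/(R|k_1|)$ if $|k_2|\le2|k_1|$, and at most $1/(R|k_2|)$ otherwise. So $\int|A_R|^2\,dv=O_L(1/R)$. Thus $\sum_n|A_{n^2}|^2$ is integrable, and $A_{n^2}(v)\to0$ for almost every $v$. For $n^2\le R<(n+1)^2$ we have $g_R=g_{R/n^2}\,g_{n^2}$ with $R/n^2\to1$, and uniform continuity of $F$ gives $A_R(v)\to0$.
\end{proof}

\subsection{Gap distribution results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The analytic properties of $f$ are proved in the appendix. For the convergence, let $(L,v)$ be generic and satisfy Lemma \ref{lem:equi}, and let $J\subset[0,1]$ be a rational interval. The slopes in $\mathcal S^R\cap J$ correspond bijectively to the points of $\Lambda_\omega$ in a dilated triangle of area $|J|R^2/2$. The sets $L\pm v$ have density $1$ and $L_\prim$ has density $6/\pi^2$, so
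\begin{equation}\label{eq:count}
|\mathcal S^R\cap J|\sim c\,|J|\,R^2 .
\end{equation}

These slopes cut $J$ into pieces. Let $t_1,t_2,\dots$ be their lengths multiplied by $R^2$. Apart from the two end pieces, these are the normalized gaps in $J$. The point $g_Rh_s(L,v)$ lies in $B_t$ exactly when no holonomy with $0<w_1\le R$ has slope in $(s,s+t/R^2)$. Since $\mu(\partial B_t)=0$, Lemma \ref{lem:equi} gives, for each $t>0$,
\[
R^{-2}\sum_i(t_i-t)_+=\big|\{s\in J:g_Rh_s(L,v)\in B_t\}\big|+O(t/R^2)\longrightarrow|J|\,\mu(B_t).
\]
The left side is convex in $t$, and the limit is differentiable by \eqref{eq:void}. Hence the right derivatives converge:
\begin{equation}\label{eq:gaps}
R^{-2}\,\#\{i:t_i>t\}\longrightarrow c\,|J|\int_t^\infty f(r)\,dr .
\end{equation}
Take $J=[0,1]$ and divide by \eqref{eq:count}. The gaps converge in law to the probability measure $f(t)\,dt$. This measure has no atoms, so the limit holds for every interval $I$.
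\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variants}]
(1) The group $SL_2(\R)$ acts ergodically on $(AX_2,\mu)$, so $h_1$ is ergodic by Moore's theorem \cite{Moo}. It lowers all slopes by $1$. Apply Birkhoff's theorem to the function $\#\{i:\theta_i\in[0,1),\ \theta_{i+1}-\theta_i\in I\}$, whose mean is $c\int_If$ by Proposition \ref{prop:mean}. Do this for $I=(r,\infty)$ with rational $r\ge0$, and divide by the case $r=0$.

(2) The slopes greater than $1$ are the reciprocals of the slopes $s_i\in(0,1)$ in $\mathcal S^R$ for the surface reflected in the diagonal. By \eqref{eq:count} they are asymptotically half of all slopes. A normalized gap $t_i=R^2(s_{i+1}-s_i)$ of the reflected surface becomes $t_i/(s_is_{i+1})$. By \eqref{eq:count} and \eqref{eq:gaps} for all rational $J$, the pairs $(s_i,t_i)$ converge in law to $ds\,f(t)\,dt$. So the gaps in this half converge to the law of $t/s^2$, which has density $\int_0^1s^2f(s^2t)\,ds$. This function is $C^1$ because $f$ is.
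\end{proof}

\begin{remark}
Using Ratner's theorem, Marklof--Str\"ombergsson \cite[\S5]{MS10} prove the conclusion of Lemma \ref{lem:equi} for every $v\notin\mathbb QL$. With this input, our proof gives Theorem \ref{thm:main} for every generic $(L,v)$. The results also apply to the $d$-symmetric torus covers considered in \cite{San}, since these have the same holonomy sets.
\end{remark}

\appendix
\section{Measure computations and estimates}

Put $\tau=1/t$ and $[Q]=(\tau-Q)_+$. The right side of \eqref{eq:f} equals $\Phi(\tau)=\Phi_1+\Phi_2+\Phi_3+\Phi_4$, where
\begin{align*}
\Phi_1&=\iint_\Delta\frac yx\Big([x(1+y-x)]-[x(1+y)]\Big)\,dx\,dy,\\
\Phi_2&=\iint_\Delta\frac y{x+y}\Big([xy]-[x(x+2y-1)]+[2xy]-[x(1+y)]\Big)\,dx\,dy,\\
\Phi_3&=\iint_{\Delta'}\frac y{x-y}\Big([x(1+2y-x)]-[x(1+y)]\Big)\,dx\,dy,\\
\Phi_4&=\iint_{\Delta\cap\Delta'}\frac{y\,[x(1+y-x)]-x\,[y(1+x-y)]+(x-y)[2xy]}{x-y}\,dx\,dy .
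\end{align*}
The first three come from the identity $\langle A,B\rangle=A_+-(A-B)_+$ for $B\ge0$. The remaining integrand in \eqref{eq:f} is $\big\langle\frac y{x-y}(\tau-x(1+y-x)),\,2xy-\tau\big\rangle$. It vanishes unless $x+y>1$. In that case its graph in $\tau$ is a tent with corners at $x(1+y-x)<y(1+x-y)<2xy$, which gives $\Phi_4$.

\subsection{Small gaps}
Every quadratic $Q$ above is at most $2$ on its triangle. So for $\tau\ge2$ the four integrands are $xy$, $x^2y/(x+y)$, $xy$ and $0$. Then $\Phi=\frac5{24}+\frac5{48}+\frac18=\frac7{16}$, and $f=\frac{21}{2(\pi^2+3)}$ on $[0,\frac12]$.

\subsection{Differentiability}
Each integrand is continuous and piecewise linear in $\tau$. By Fubini's theorem it suffices to show that the integral of its $\tau$-derivative is continuous in $\tau$. For $\Phi_1$ and $\Phi_2$ this is dominated convergence, since $1/x$ is integrable on $\Delta$.

For $\Phi_3$ and $\Phi_4$, use the coordinates $x$ and $a=x-y$, and let $Q_1<Q_2$ be the first two quadratics in the integrand. The derivative is $y/a$ where $Q_1<\tau<Q_2$, and it is $0$ or $-1$ elsewhere. In both cases $Q_2-Q_1\le a$, and $\partial Q_2/\partial x\ge1$ for fixed $a$. So for fixed $a$ the set $\{x:Q_1<\tau<Q_2\}$ has length at most $a$. The integral over $x$ is therefore bounded uniformly in $a$ and $\tau$, and it is continuous in $\tau$ for each $a\in(0,1)$. Dominated convergence in $a$ finishes the argument. Thus $\Phi$ is $C^1$ on $(0,\infty)$, and $f$ is $C^1$ on $[0,\infty)$.

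\subsection{The pieces are elementary}
Each $\Phi_i$ is built from terms $[Q]\,p/\lambda$ on a triangle $P$. Here $p$ and $\lambda$ are linear forms, $\lambda$ is positive inside $P$ and is common to all terms of $\Phi_i$, and $Q$ is a product of two affine functions. On a side of $P$, parameterized by a coordinate $r$, each $Q$ restricts to one of
\[
r,\quad 2r,\quad 1+r,\quad 2r^2,\quad r(1+r),\quad r(2-r),\quad r(1-r),\quad 2r(1-r).
\]
The critical values of $Q$ on the sides, and its values at the vertices, all lie in $\{0,\frac14,\frac12,1,2\}$.

Let $\tau$ range over one of $(0,\frac14)$, $(\frac14,\frac12)$, $(\frac12,1)$, $(1,2)$. The hyperbola $Q=\tau$ then avoids the vertices of $P$ and crosses the sides transversally. So the boundary of $P\cap\{Q<\tau\}$ is a fixed pattern of segments and arcs of the hyperbola. Their endpoints are analytic in $\tau$ and solve equations of degree at most two. Each piece is rationally parameterized by $x$ or by $y$.

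Choose a linear coordinate $\eta$ with $d\lambda\wedge d\eta=dx\wedge dy$, and a polynomial $G(\lambda,\eta,\tau)$ with $\partial_\eta G=p\,(\tau-Q)$. For $\varepsilon>0$, Green's theorem gives
\[
\iint_{P\cap\{\lambda>\varepsilon\}}\frac p\lambda\,[Q]\,dx\,dy=-\oint G\,\frac{d\lambda}\lambda ,
\]
where the contour is the boundary of $P\cap\{Q<\tau,\ \lambda>\varepsilon\}$. Pieces on which $\lambda$ is constant contribute nothing. Any other piece can meet $\lambda=0$ only at an endpoint, and does so transversally. In that case let $G_0$ be the value of $G$ at the endpoint, and write
\[
G\,d\lambda/\lambda=(G-G_0)\,d\lambda/\lambda+G_0\,d\log\lambda .
\]
Up to $o(1)$ as $\varepsilon\to0$, each piece thus contributes a multiple of $\log\varepsilon$, an explicit logarithm, and the integral of a rational function of one variable with no pole on the closed interval of integration. The multiples of $\log\varepsilon$ cancel in the sum, because $\Phi_i$ is finite.

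What remains is analytic in $\tau$, and partial fractions express it through rational functions, square roots, logarithms and arctangents. The only quadratic denominators that occur are $x^2+\tau$, $x^2\pm\tau/2$, $x^2\pm x+\tau$ and $x^2+x-\tau$. Their discriminants do not vanish on our intervals, so one expression is valid on each interval. Hence $f$ is real-analytic and elementary on each of $(\frac12,1)$, $(1,2)$, $(2,4)$ and $(4,\infty)$.

\subsection{The tail}
Every $Q$ is at least $\max(xy,\,x(1-x))$ on its triangle. So for small $\tau$ the integrands vanish outside the two regions $\{x<2\tau\}$ and $\{1-x<2\tau,\ y<2\tau\}$, which meet $\Delta\cup\Delta'$ in area $O(\tau^2)$. On the second region all four integrands are $O(y\tau)=O(\tau^2)$. On the first, those of $\Phi_2$ and $\Phi_3$ are at most $x^2$, and $\Phi_4$ does not contribute. These parts total $O(\tau^4)$.

The integrand of $\Phi_1$ lies between $0$ and $xy$. It equals $xy$ when $x<\tau/2$, and it vanishes when $2x(1-x)>\tau$. Therefore
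\[
\Phi(\tau)=\int_0^{\tau/2}\!\!\int_{1-x}^1xy\,dy\,dx+O(\tau^4)=\frac{\tau^3}{24}+O(\tau^4).
\]
This is the stated asymptotic for $f$, and it completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AC} J.~S. Athreya and J. Chaika, \emph{The distribution of gaps for saddle connection directions}, Geom. Funct. Anal. \textbf{22} (2012), 1491--1516.

\bibitem{ACL} J.~S. Athreya, J. Chaika and S. Leli\`evre, \emph{The gap distribution of slopes on the golden L}, Contemp. Math. \textbf{631} (2015), 47--62.

\bibitem{ACh} J.~S. Athreya and Y. Cheung, \emph{A Poincar\'e section for the horocycle flow on the space of lattices}, Int. Math. Res. Not. (2014), no.~10, 2643--2690.

\bibitem{EM} N.~D. Elkies and C.~T. McMullen, \emph{Gaps in $\sqrt n$ mod $1$ and ergodic theory}, Duke Math. J. \textbf{123} (2004), 95--139.

\bibitem{FS} K. Fu and A. Sanchez, \emph{Point processes and gap statistics for translation surfaces}, arXiv:2610.17277 (2026).

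\bibitem{KM} D.~Y. Kleinbock and G.~A. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser.~2 \textbf{171} (1996), 141--172.

\bibitem{Mar} J. Marklof, \emph{Distribution modulo one and Ratner's theorem}, in: Equidistribution in Number Theory, an Introduction, Springer, 2007, 217--244.

\bibitem{MS08} J. Marklof and A. Str\"ombergsson, \emph{Kinetic transport in the two-dimensional periodic Lorentz gas}, Nonlinearity \textbf{21} (2008), 1413--1422.

\bibitem{MS10} J. Marklof and A. Str\"ombergsson, \emph{The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems}, Ann. of Math. \textbf{172} (2010), 1949--2033.

\bibitem{McM} C.~T. McMullen, \emph{Dynamics of $SL_2(\R)$ over moduli space in genus two}, Ann. of Math. \textbf{165} (2007), 397--456.

\bibitem{Moo} C.~C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

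\bibitem{San} A. Sanchez, \emph{Gaps of saddle connection directions for some branched covers of tori}, arXiv:2004.04182 (2020); Ergodic Theory Dynam. Systems \textbf{42} (2022), 3191--3245.

\bibitem{Sie} C.~L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

\bibitem{Str} A. Str\"ombergsson, \emph{An effective Ratner equidistribution result for $SL(2,\R)\ltimes\R^2$}, Duke Math. J. \textbf{164} (2015), 843--902.

\bibitem{UW} C. Uyanik and G. Work, \emph{The distribution of gaps for saddle connections on the octagon}, Int. Math. Res. Not. (2016), no.~18, 5569--5602.

\end{thebibliography}

\end{document}
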